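\documentclass{elsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\mc}{\mathcal{M}}
\newcommand{\mct}{\widetilde{\mathcal{M}}}
\newcommand{\faces}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{frontmatter}
\title{A short proof of rapid mixing for Eulerian orientations of
triangular lattice graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The face-reversal chain samples the Eulerian orientations of a plane
graph by reversing one directed face at a time. Creed proved that it
mixes in $O(f^6\log\epsilon^{-1})$ steps on every Eulerian solid
subgraph of the triangular lattice with $f$ bounded faces. We give a
short direct proof, with the better bound $O(f^5\log(f/\epsilon))$. A
counting identity and one application of the FKG inequality show that
the expected total height of the chain decays geometrically. The proof
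needs no auxiliary chain, no path coupling and no comparison
theorem. Tightening two of its estimates gives
$O(f^{7/2}\log(f/\epsilon))$.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

An orientation of a graph is \emph{Eulerian} if in-degree equals
out-degree at every vertex. On the triangular lattice these
orientations are the states of the twenty-vertex ice model
\cite{Baxter}. Mihail \& Winkler \cite{MW} showed how to sample
Eulerian orientations of any graph in polynomial time, by way of
perfect matchings. In a plane graph there is a more direct method:
repeatedly pick a random face and, if its boundary is a directed
cycle, reverse it. This is the \emph{face-reversal} chain.

Creed \cite{Creed} proved that this chain has mixing time
$O(f^6\log\epsilon^{-1})$ on solid subgraphs of the triangular lattice
with $f$ bounded faces. His proof follows a plan developed for the
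square lattice by Luby et al.\ \cite{LRS} and Goldberg et al.\
\cite{GMP}. One introduces a second chain, which can reverse a whole
\emph{tower} of faces at once, and checks case by case that a path
coupling \cite{BubleyDyer} for it does not expand distances. A theorem
on couplings without contraction \cite{BordewichDyer} then bounds the
mixing time of the second chain. Finally, the comparison theorem
\cite{DSC}, together with estimates on the shape and length of towers,
transfers the bound to the first. Miracle et al.\ \cite{MRST} and
Felsner \& Heldt \cite{FH} use the same plan for orientations of
low-degree triangulations and quadrangulations. We know of no earlier
proof of Creed's theorem by another route.

In this paper we analyse the face-reversal chain itself. We encode
orientations by height functions and use towers only to define a
statistic $B$: the weight of the towers that can be lowered minus the
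weight of those that can be raised. Summing the discrete Laplacian of
the height shows that $B$ is increasing, and strictly so in the
boundary heights. A telescoping sum bounds the covariance of $B$ with
any increasing function. By the FKG inequality this bound passes, one
boundary layer at a time, from $B$ to the total height. The resulting
inequality says that the expected total height decays geometrically.

Several ingredients come from earlier work. Towers are due to Luby et
al.\ \cite{LRS}. Their triangular form, the weights we give them and
the degree obstruction (H1) below come from \cite{Creed} (see also
\cite{MRST}), and our Lemma~\ref{lem:count} takes the place of the
coupling calculation there. The last step, from a covariance
inequality for increasing functions to the mixing time of a monotone
chain, is the one used by Feng, Guo \& Zhang \cite{FGZ} for the
random-cluster model. It rests on the monotone coupling of Propp \&
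Wilson \cite{PW}, and we prove it in full. Conditioning on successive
layers is in the spirit of the martingale method of Lu \& Yau
\cite{LY}. Our contribution is the counting identity and its use to
prove the covariance inequality.

In \S\ref{sec:bg} we fix notation and recall height functions, and in
\S\ref{sec:mc} we describe the chain and towers. The proof is in
\S\ref{sec:mixing}. In \S\ref{sec:sharp}, which is not needed for the
main theorem, we lower the exponent and also recover Creed's bound for
his second chain.

\section{Background}\label{sec:bg}

For a Markov chain with transition matrix $P$ and stationary
distribution $\pi$, the \emph{mixing time} $\tau(\epsilon)$ is the
least $t$ such that $\|P^t(x,\cdot)-\pi\|_{TV}\le\epsilon$ for all
states $x$. As usual, $0<\epsilon\le1/2$. The variation distance
between the laws of two random variables is at most the probability
that they differ.

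We order integer-valued functions pointwise. A non-empty finite set
$\Lambda$ of such functions is a \emph{lattice} if it is closed under
pointwise maximum and minimum. A map $g:\Lambda\to\mathbb{R}$ is
\emph{increasing} if $h\le h'$ implies $g(h)\le g(h')$. We write
$\Cov_\Lambda$ for covariance under the uniform distribution on
$\Lambda$. The following is the only theorem we quote.

\begin{thm}[Fortuin, Kasteleyn \& Ginibre \cite{FKG}]\label{thm:fkg}
If $g$ and $g'$ are increasing functions on a lattice $\Lambda$, then
$\Cov_\Lambda(g,g')\ge0$.
\end{thm}

A \emph{solid subgraph} of the triangular lattice consists of a cycle
and everything inside it. Throughout, $G$ is a solid subgraph with all
degrees even, $\faces$ is its set of bounded faces, $f=|\faces|$, and
$o$ is the outer face. Every bounded face has three \emph{neighbours},
one across each edge, where $o$ may be counted more than once. Let
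$d(\gamma)$ be the distance from $\gamma$ to $o$ in the dual graph,
and let $r=\max_\gamma d(\gamma)$. If $d(\gamma)=r$, then the
$\Theta(r^2)$ lattice triangles within $r-1$ steps of $\gamma$ all lie
in $\faces$. Hence $r=O(\sqrt f)$.

A \emph{height function} is a map $h:\faces\cup\{o\}\to\mathbb{Z}$
with $h(o)=0$ that changes by exactly $1$ across every edge. Given
$h$, direct each edge so that the higher face is on its left. A walk
once around a vertex rises as often as it drops, so this orientation
is Eulerian. Conversely, an Eulerian orientation prescribes increments
that sum to zero around every vertex, and hence along every closed
walk in the dual, so it comes from a unique height function. (This
standard encoding is equivalent to Felsner's potentials
\cite{Felsner}.) We therefore identify the Eulerian orientations with
the set $\Omega$ of height functions.

Every $h\in\Omega$ satisfies $h\equiv d\pmod 2$ and $|h|\le d$. Maxima
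and minima preserve this parity and change by at most $1$ across an
edge, so $\Omega$ is a lattice. It is also invariant under
$h\mapsto-h$. The \emph{total height}
$$V(h)=\sum_{\gamma\in\faces}h(\gamma)$$
thus has mean zero on $\Omega$, and $|V|\le rf$. We need two local
facts.

\begin{itemize}
\item[(H1)] \emph{On a walk around a vertex, the height never drops
four times in a row.} Indeed, degrees are at most $6$, and only half
the steps of a full turn are drops.
\item[(H2)] \emph{If $h\le h'$ agree at a face $\gamma$, then they
agree at every neighbour $\kappa$ with $h(\kappa)>h(\gamma)$.} Indeed,
$h(\kappa)\le h'(\kappa)\le h'(\gamma)+1=h(\kappa)$.
\end{itemize}

For $R\subseteq\faces$, let $\partial R$ be the set of faces of $R$
with a neighbour outside $R$. An \emph{$R$-class} is the set of all
height functions that agree with a given one outside $R$. Every
$R$-class is a lattice.

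\section{The Markov chain}\label{sec:mc}

A bounded face is directed exactly when it is a local minimum or a
local maximum of the height, and reversing it raises or lowers its
height by $2$. The face-reversal chain of \cite{Creed} reverses each
directed face with probability $1/(2f)$ and otherwise stays put. It
can therefore be run as follows.

{\bf One step of the chain $\mc$ from $h$}
\begin{enumerate}
\item Pick $\gamma\in\faces$ and $s\in\{+1,-1\}$ uniformly at random.
\item Move to $h+2s\one_\gamma$ if this is a height function, and stay
at $h$ if not.
\end{enumerate}

The transition matrix $P$ is symmetric, so the uniform distribution
$\pi$ is stationary. The chain is \emph{monotone}: applying the same
$(\gamma,s)$ to $h\le h'$ preserves their order. For $s=+1$, parity
shows that the order is at risk only if $\gamma$ is a local minimum of
$h$ and $h(\gamma)=h'(\gamma)$. In that case (H2) makes $\gamma$ a
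local minimum of $h'$ too, and both are raised. The case $s=-1$ is
symmetric.

We write $x\lessdot y$, and call the pair a \emph{flip}, if
$x,y\in\Omega$ and $y=x+2\cdot\one_\gamma$ for some face $\gamma$. For
a function $g$ on an $R$-class $\Lambda$, put
$$I_\Lambda(g)=\frac1{|\Lambda|}\sum_{x,y\in\Lambda:\ x\lessdot y}
\bigl(g(y)-g(x)\bigr)\,.$$
All the terms are non-negative when $g$ is increasing.

\begin{defn}
An \emph{up-tower} of $h$ is a sequence $T=(\gamma_1,\ldots,\gamma_k)$
of bounded faces in which $\gamma_k$ is a local minimum and, for
$i<k$, the only lower neighbour of $\gamma_i$ is $\gamma_{i+1}$. A
\emph{down-tower} of $h$ is an up-tower of $-h$. The \emph{weight}
$w(T)$ is $3$ if $k=1$, and $1$ otherwise.
\end{defn}

Given $h$, a tower is determined by its first face. Non-consecutive
faces of an up-tower $T$ are not adjacent, since the higher one would
have a second lower neighbour. So we can raise
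$\gamma_k,\ldots,\gamma_1$ in this order, each being a local minimum
when its turn comes. This is a path of flips from $h$ to
$h^T=h+2\cdot\one_T$. At every stage, the edges that have been
reversed are those between a raised face and an unraised one. Hence,
if $x\lessdot y$ is the flip that raises $\gamma_j$, then
\begin{equation}\label{eq:split}
\begin{array}{l}
(\gamma_1,\ldots,\gamma_j)\mbox{ is an up-tower of }x\,,\\
(\gamma_k,\ldots,\gamma_j)\mbox{ is a down-tower of }y\,.
\end{array}
\end{equation}
In particular, $T$ read backwards is a down-tower of $h^T$. By
symmetry, lowering a down-tower turns it back into an up-tower.

\section{Rapid mixing of $\mc$ on solid subgraphs}\label{sec:mixing}

We state the main theorem first, and prove it after three lemmas.

\begin{thm}\label{thm:main}
On every Eulerian solid subgraph of the triangular lattice, the
face-reversal chain satisfies
$$\tau_{\mc}(\epsilon)\le\bigl\lceil3r^2f^4\ln(rf/\epsilon)\bigr\rceil
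=O\bigl(f^5\log(f/\epsilon)\bigr)\,.$$
In particular, $\tau_{\mc}(\epsilon)=O(f^6\log\epsilon^{-1})$.
\end{thm}

For $R\subseteq\faces$, let $U_R(h)$ and $D_R(h)$ be the total weights
of the up-towers and of the down-towers of $h$ that lie entirely in
$R$, and put
$$B_R=D_R-U_R\,.$$

\begin{lem}\label{lem:count}
If $h\le h'$ lie in the same $R$-class, then
$$B_R(h')-B_R(h)\ge\sum_{\gamma\in\partial R}
\bigl(h'(\gamma)-h(\gamma)\bigr)\,.$$
\end{lem}
\begin{pf}
For $\gamma\in R$, let $\Delta(\gamma)\in\{\pm1,\pm3\}$ be the sum of
$h(\kappa)-h(\gamma)$ over the three neighbours $\kappa$ of
$\gamma$. We evaluate $\sum_{\gamma\in R}\Delta(\gamma)$ in two
ways. An edge between two faces of $R$ contributes nothing, so
\begin{equation}\label{eq:green}
\sum_{\gamma\in R}\Delta(\gamma)
=c-\sum_{\gamma\in\partial R}m(\gamma)h(\gamma)\,,
\end{equation}
where $m(\gamma)\ge1$ counts the neighbours of $\gamma$ outside $R$,
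and $c$ depends only on the $R$-class.

For the second evaluation, start at any $\gamma_1\in R$ with
$\Delta(\gamma_1)>0$ and walk downhill: while $\gamma_i\in R$ and
$\Delta(\gamma_i)=1$, let $\gamma_{i+1}$ be the unique lower neighbour
of $\gamma_i$. Heights decrease, so the walk stops at some
$\gamma_k$. There are three possibilities.
\begin{itemize}
\item[(a)] $\gamma_k\in R$ and $\Delta(\gamma_k)=3$. The walk is an
up-tower in $R$ of weight $\Delta(\gamma_1)$. Every up-tower in $R$
arises once, so these starting faces contribute $U_R(h)$.

\item[(b)] $\gamma_k\notin R$. Each such starting face contributes
$1$. Let $b(h)$ be their number.

\item[(c)] $\gamma_k\in R$ and $\Delta(\gamma_k)<0$. Then $k\ge2$, and
$\gamma_{k-1}$ is the only higher neighbour of $\gamma_k$. Suppose
$k\ge3$. The two edges of the triangle $\gamma_{k-1}$ crossed by the
walk share a vertex. Going around that vertex, the height drops on
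entering $\gamma_{k-2}$, $\gamma_{k-1}$ and $\gamma_k$, and again on
leaving $\gamma_k$, contrary to (H1). So $k=2$. These starting faces
therefore contribute the number of edges between faces of $R$ that
have $\Delta=1$ on the higher side and $\Delta=-1$ on the lower side.
\end{itemize}
The same argument applied to $-h$ accounts for the faces with
$\Delta<0$. The edges counted in (c) are the same for $h$ and $-h$, so
those contributions cancel, and
$$\sum_{\gamma\in R}\Delta(\gamma)=U_R(h)-D_R(h)+b(h)-b(-h)\,.$$
Together with (\ref{eq:green}) this gives the identity
\begin{equation}\label{eq:identity}
B_R(h)=\sum_{\gamma\in\partial R}m(\gamma)h(\gamma)+b(h)-b(-h)-c\,.
\end{equation}

Now consider a walk of type (b) for $h$. The functions $h$ and $h'$
agree at $\gamma_k$. By (H2) they agree at
$\gamma_{k-1},\ldots,\gamma_1$ and at all the higher neighbours of
these faces, so the same walk occurs for $h'$. Thus $b(h)\le b(h')$,
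and likewise $b(-h')\le b(-h)$. The lemma follows from
(\ref{eq:identity}). \qed
\end{pf}

\begin{lem}\label{lem:telescope}
If $g$ is increasing on an $R$-class $\Lambda$, then
$\Cov_\Lambda(g,B_R)\le3f^2I_\Lambda(g)$.
\end{lem}
\begin{pf}
Consider the pairs $(h,T)$ in which $h\in\Lambda$ and $T$ is an
up-tower of $h$ in $R$. Raising $T$ is a weight-preserving bijection
from these to the corresponding pairs with a down-tower. Hence $B_R$
has mean zero on $\Lambda$, and
$$\Cov_\Lambda(g,B_R)=\frac1{|\Lambda|}\sum_{(h,T)}
w(T)\bigl(g(h^T)-g(h)\bigr)\,.$$
Write each difference as a sum along the path of flips from $h$ to
$h^T$. By (\ref{eq:split}), a flip on this path and the two end faces
of $T$ determine $T$, and then $h$. So each flip appears at most $f^2$
times, each time with weight at most $3$. \qed
\end{pf}

\begin{lem}\label{lem:cov}
If $g$ is increasing on $\Omega$, then
$\Cov_\Omega(g,V)\le3r^2f^3I_\Omega(g)$.
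\end{lem}
\begin{pf}
Let $R_j=\{\gamma:d(\gamma)>j\}$, so that
$\partial R_j=R_j\setminus R_{j+1}$. We show by downward induction on
$j$ that every $R_j$-class $\Lambda$ satisfies
$$\Cov_\Lambda(g,V)\le(r-j)\cdot3rf^3I_\Lambda(g)\,.$$
The case $j=0$ is the lemma. The case $j=r$ is trivial, since $R_r$ is
empty.

Let $j<r$ and $B=B_{R_j}$. The heights on $\partial R_j$ partition
$\Lambda$ into $R_{j+1}$-classes $\Lambda'$. Let $\overline V(h)$ be
the mean of $V$ over the part containing $h$. We claim that
$rfB-\overline V$ is increasing on $\Lambda$. Take $h\le h'$ in
$\Lambda$ and apply Lemma~\ref{lem:count}. If they lie in the same
part, then $B(h')\ge B(h)$ and $\overline V(h')=\overline V(h)$. If
not, then $B(h')\ge B(h)+2$, while
$\overline V(h')\le\overline V(h)+2rf$ because $|V|\le rf$. This
proves the claim. Theorem~\ref{thm:fkg} and Lemma~\ref{lem:telescope}
now give
$$\Cov_\Lambda(g,\overline V)\le rf\Cov_\Lambda(g,B)
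\le3rf^3I_\Lambda(g)\,.$$
Every flip inside a part is a flip inside $\Lambda$, so
$\sum_{\Lambda'}|\Lambda'|I_{\Lambda'}(g)\le|\Lambda|I_\Lambda(g)$. By
the induction hypothesis,
$$\Cov_\Lambda(g,V-\overline V)
=\sum_{\Lambda'}\frac{|\Lambda'|}{|\Lambda|}\Cov_{\Lambda'}(g,V)
\le(r-j-1)\cdot3rf^3I_\Lambda(g)\,.$$
Adding the two bounds completes the induction. \qed
\end{pf}

\begin{pf*}{Proof of Theorem~\ref{thm:main}.}
Let $\hat h$ be the greatest element of $\Omega$, so that $-\hat h$ is
the least. Run the chain from all states with the same choices of
$(\gamma,s)$. Let $X_t$ and $Y_t$ be the copies started at $\hat h$
and $-\hat h$, and put $a_t=\mathbb{E}V(X_t)$. By symmetry
$\mathbb{E}V(Y_t)=-a_t$. Every copy, including one started from $\pi$,
stays between $Y_t$ and $X_t$. So for all $h\in\Omega$,
$$\|P^t(h,\cdot)-\pi\|_{TV}\le\Pr[X_t\ne Y_t]
\le\tfrac12\,\mathbb{E}\bigl[V(X_t)-V(Y_t)\bigr]=a_t\,.$$

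Let $g_t(h)=|\Omega|P^t(\hat h,h)$ be the density of $X_t$. Since $V$
has mean zero, $a_t=\Cov_\Omega(g_t,V)$. Since $P$ is symmetric,
$g_t(h)=|\Omega|P^t(h,\hat h)$. This is increasing in $h$, for when
one copy is at $\hat h$, so is every copy started above it.

At the next step, $X_t$ crosses a given flip $x\lessdot y$ downwards
with probability $g_t(y)/(2f|\Omega|)$ and upwards with probability
$g_t(x)/(2f|\Omega|)$. Each crossing changes $V$ by $2$. Hence, by
Lemma~\ref{lem:cov},
\begin{equation}\label{eq:decay}
a_t-a_{t+1}=\frac{I_\Omega(g_t)}{f}\ge\frac{a_t}{3r^2f^4}\,.
\end{equation}
As $a_0\le rf$, we get $a_t\le rf\exp\bigl(-t/(3r^2f^4)\bigr)$. This
is at most $\epsilon$ once $t\ge3r^2f^4\ln(rf/\epsilon)$, and
$r^2=O(f)$. \qed
\end{pf*}

\section{A sharper bound}\label{sec:sharp}

Two of the estimates above were crude, and tightening them lowers the
exponent. The result also covers the tower-moves chain $\mct$, for
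which \cite{Creed} gives the bound $O(f^4\log\epsilon^{-1})$. In our
notation, $\mct$ picks $(\gamma,s)$ as before, together with a uniform
$u\in[0,1]$. If $s=+1$ and $\gamma$ is the first face of an up-tower
of length $k$, it raises the tower when $u\le p_k$, where $p_1=1$ and
$p_k=1/(3k)$ for $k\ge2$. If $s=-1$, it lowers down-towers by the same
rule.

\begin{thm}\label{thm:sharp}
On every Eulerian solid subgraph of the triangular lattice, both $\mc$
and $\mct$ have mixing time $O(f^{7/2}\log(f/\epsilon))$.
\end{thm}
\begin{pf}
We first improve Lemma~\ref{lem:telescope}, using the observation of
\cite{Creed} that towers are straight. Four consecutive faces
$\gamma_i,\ldots,\gamma_{i+3}$ of an up-tower cannot follow one
another around a vertex: the face before $\gamma_i$ would be higher
still, contrary to (H1). This excludes one of the two higher
neighbours of $\gamma_{i+1}$, so $\gamma_i$ is determined by the next
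three faces. Thus at most six up-towers of each length end at a given
face, and likewise for down-towers. Lengths are at most $2r+1$, as
$|h|\le r$. By (\ref{eq:split}), each flip appears only $O(r^2)$ times
in the proof of Lemma~\ref{lem:telescope}.

Next we improve the claim in Lemma~\ref{lem:cov}, by the standard
monotonicity in boundary conditions. Let $h\le h'$ in $\Lambda$ lie in
parts $\Lambda'$ and $\Lambda''$, respectively. Each face of
$\partial R_j$ has a neighbour at which $h$ and $h'$ agree, so
$h'\le h+2$ outside $R_{j+1}$. Let $\Lambda'+2$ be obtained from
$\Lambda'$ by adding $2$ at every face, including $o$. For
$x\in\Lambda''$ and $y\in\Lambda'+2$ we have $\min(x,y)\in\Lambda''$
and $\max(x,y)\in\Lambda'+2$, so the union of these two sets is a
lattice. Theorem~\ref{thm:fkg}, applied there to $V$ and the value at
$o$, gives $\overline V(h')\le\overline V(h)+2f$. Hence
$fB-\overline V$ is already increasing.

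With these changes, Lemma~\ref{lem:cov} holds with constant $O(r^3f)$,
and (\ref{eq:decay}) yields
$\tau_{\mc}(\epsilon)=O(r^3f^2\log(f/\epsilon))
=O(f^{7/2}\log(f/\epsilon))$.

The chain $\mct$ is symmetric and invariant under $h\mapsto-h$. It is
also monotone. Indeed, suppose that $h\le h'$ and that
$T=(\gamma_1,\ldots,\gamma_k)$ is raised in $h$. If $h<h'$ on all of
$T$, then $h^T\le h'$. Otherwise let $j$ be the last index with
$h(\gamma_j)=h'(\gamma_j)$. By (H2), $(\gamma_1,\ldots,\gamma_j)$ is
an up-tower of $h'$. It is raised because $p_j\ge p_k$, and the order
is preserved. Lowering is symmetric. The proof of
Theorem~\ref{thm:main} therefore applies to $\mct$. Its extra moves
add non-negative multiples of $g_t(h^T)-g_t(h)\ge0$ to $a_t-a_{t+1}$,
so the same bound holds. \qed
\end{pf}

\section{Conclusions}

Rapid mixing of the face-reversal chain on solid subgraphs follows
from the identity (\ref{eq:identity}) and general properties of
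monotone chains. Apart from the estimate $r=O(\sqrt f)$, the proof
uses only that bounded faces are triangles and that degrees are at
most six. The explicit bound of Theorem~\ref{thm:main} therefore holds
for every connected simple plane Eulerian graph with these two
properties, and it is polynomial because $r\le f$. Some restriction on
the faces is necessary, since Creed \cite{Creed} showed that a large
hole can make the mixing time exponential. We have no reason to think
that the exponent $7/2$ is optimal.

\end{document}
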